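\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\bolda}{{\boldsymbol a}}
\newcommand{\boldb}{{\boldsymbol b}}
\newcommand{\boldc}{{\boldsymbol c}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A termwise proof of the Borisov--Gunnells relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brunault's explicit form of the Borisov--Gunnells relations, in every weight and for all non-zero complex parameters. The relations hold term by term in the lattice sums that define the Eisenstein series. Summation by parts shows that the terms may be added up, even though the sums do not converge absolutely.
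\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\tau$ be a point of the upper half-plane $\h$, and put $\Lambda = \Z\tau+\Z$. A complex number $z = x_1\tau+x_2$, with $x_1,x_2 \in \R$, determines a character of $\Lambda$,
\begin{equation*}
\chi_z(m\tau+n) = e^{2\pi i(mx_2-nx_1)}.
\end{equation*}
We have $\chi_{z+z'} = \chi_z\chi_{z'}$, and $\chi_z$ is trivial exactly when $z \in \Lambda$. For an integer $k \geqslant 1$ and $z \in \C/\Lambda$, the Eisenstein--Kronecker series
\begin{equation} \label{def K}
\mathcal{K}^{(k)}_z(\tau,s) = \sum_{\lambda \in \Lambda \setminus \{0\}} \frac{\chi_z(\lambda)}{\lambda^k |\lambda|^{2s}}
\end{equation}
converges absolutely for $\re(s) > 1-\frac{k}{2}$. Its analytic continuation in $s$ defines the Eisenstein series of weight $k$,
\begin{equation} \label{def E}
E^{(k)}_z(\tau) = -\frac{(k-1)!}{(-2\pi i)^k} \, \mathcal{K}^{(k)}_z(\tau,0).
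\end{equation}
Only non-zero $z \in \C/\Lambda$ will occur, and for these the continuation to $s=0$ is reproved in Lemma~\ref{lem E}. Torsion points give the Eisenstein series of level $N \geqslant 1$: if $\bolda \in (\Z/N\Z)^2$ is the class of $(a_1,a_2) \in \Z^2$, we set
\begin{equation*}
E^{(k;N)}_\bolda(\tau) = E^{(k)}_{(a_1\tau+a_2)/N}(\tau).
\end{equation*}

As in \cite{Bru24}, products of two Eisenstein series are indexed by homogeneous polynomials $F \in \C[X,Y]$. The symbols $F[u,v]_\tau$ and $F[\bolda,\boldb]$ are linear in $F$, and are given on monomials by
\begin{equation*}
X^i Y^j [u,v]_\tau = E^{(i+1)}_u(\tau) E^{(j+1)}_v(\tau), \qquad X^i Y^j [\bolda,\boldb] = E^{(i+1;N)}_\bolda E^{(j+1;N)}_\boldb.
\end{equation*}
The purpose of this article is to give a simple proof of the following theorem of Brunault \cite[Theorem~1]{Bru24}.

\begin{thm} \label{main thm}
Let $k_1,k_2 \geqslant 0$ be integers and $k = k_1+k_2+2$. Put
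\begin{gather*}
P = X^{k_1}Y^{k_2}, \qquad Q = (-X-Y)^{k_1}X^{k_2}, \qquad R = Y^{k_1}(-X-Y)^{k_2}, \\
\alpha = \frac{(-1)^{k_2+1}}{k_2+1}, \qquad \beta = \frac{(-1)^{k_1+1}}{k_1+1}, \qquad \gamma = (-1)^{k_1+k_2+1}\frac{k_1!\,k_2!}{(k_1+k_2+1)!}.
\end{gather*}
If $\tau \in \h$ and $u,v,w$ are non-zero elements of $\C/\Lambda$ with $u+v+w=0$, then
\begin{equation} \label{eq thm 1}
P[u,v]_\tau + Q[v,w]_\tau + R[w,u]_\tau = \alpha E^{(k)}_u(\tau) + \beta E^{(k)}_v(\tau) + \gamma E^{(k)}_w(\tau).
\end{equation}
Consequently, if $N \geqslant 1$ and $\bolda,\boldb,\boldc$ are non-zero elements of $(\Z/N\Z)^2$ with $\bolda+\boldb+\boldc=0$, then the following holds in $M_k(\Gamma(N))$:
\begin{equation} \label{eq thm 2}
P[\bolda,\boldb] + Q[\boldb,\boldc] + R[\boldc,\bolda] = \alpha E^{(k;N)}_\bolda + \beta E^{(k;N)}_\boldb + \gamma E^{(k;N)}_\boldc.
\end{equation}
\end{thm}

The proof starts from the identity
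\begin{equation} \label{eq partial fractions}
\frac{1}{\lambda\mu} + \frac{1}{(\mu-\lambda)(-\lambda)} + \frac{1}{(-\mu)(\lambda-\mu)} = 0.
\end{equation}
Multiply out the left-hand side of \eqref{eq thm 1} as a sum over $(\lambda,\mu) \in \Lambda^2$. A derivative of \eqref{eq partial fractions} shows that all terms cancel, except on the lines $\mu=0$, $\lambda=0$ and $\lambda=\mu$. These three lines give the three terms of the right-hand side. To justify the computation, we observe that two summations by parts against the non-trivial character $\chi_z$ make the series for $E^{(k)}_z$ absolutely convergent, and that sums defined in this way are compatible with products and with linear changes of variables.

Let us place this argument among the earlier ones. Relations of this kind go back to Borisov and Gunnells \cite[Theorem~6.2]{BG03}, who worked on $\Gamma_1(N)$ and left the right-hand side unspecified. Versions for the shifted series $\sum_\lambda (\lambda+x)^{-k}$ are due to Pa\c{s}ol \cite{Pas06} and to Khuri-Makdisi and Raji \cite{KR17}. Weights $2$ and $3$ of \eqref{eq thm 1} appear in \cite{Zha20} and \cite{BZ23} respectively, and Branchereau \cite{Bra26} obtains relations in weight $2$ from a theta correspondence. Brunault's proof of the general case is an induction on $k$. It uses differential equations in $u$ and $v$, an analysis of singularities, Liouville's theorem, modularity in $\tau$ and Fourier expansions.

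A second route to \eqref{eq thm 1} passes through Fay's identity for the Kronecker theta function. Up to normalisation, \eqref{eq thm 1} is the resulting relation between Laurent coefficients, written out in \cite[Section~2.2]{BMMS15} and \cite[(6.16)]{Ger20}; see \cite[Section~2.3]{SZ26} for more factors. The expansion is quick, but it rests on two theorems: Fay's identity itself, and Kronecker's theorem identifying the generating series of the values \eqref{def E} with a quotient of theta functions \cite[Chap.~VIII]{Wei76}, \cite{BK10}. The proof of \eqref{eq thm 1} given here needs neither of them, nor any of the ingredients of Brunault's proof listed above. It works directly from \eqref{def K}, with $\tau,u,v,w$ and $k$ fixed, and its only estimate is a bound for a second difference.

The idea of summing derivatives of \eqref{eq partial fractions} over a lattice is Eisenstein's \cite[Chap.~II and IV]{Wei76}. It also underlies Sczech's Eisenstein cocycle \cite{Scz93} and the holomorphic subgraph reduction of D'Hoker and Green \cite{DG16}, whose link with Fay's identity is explained in \cite[Section~6.3]{Ger20}. The closest precedent is Khuri-Makdisi's note \cite{Khu16}. He carries out the formal computation for the shifted series in all weights, points out that it is invalid there and even gives a wrong answer, and asks what can be salvaged. The summation process we use is also classical in origin: it is a version in several variables of the telescopic summation studied by Dawson and Molnar \cite[Section~2]{DM21}, who trace it back to Euler. Our contribution is the observation that, for the series \eqref{def K}, this process makes the formal computation rigorous with no correction terms.

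\subsection{Notations and definitions}
The space of homogeneous polynomials of degree $d$ in $\C[X,Y]$ is written $V_d$. The function $\delta \colon \C \to \{0,1\}$ is the indicator function of $\{0\}$. For $k \geqslant 1$, define $r_k \colon \C \to \C$ by
\begin{equation*}
r_k(\lambda) = -\frac{(k-1)!}{\lambda^k} \quad (\lambda \neq 0), \qquad r_k(0) = 0.
\end{equation*}
For a countable set $L$, we write $\ell^1(L)$ for the space of functions $f \colon L \to \C$ with $\sum_{\lambda \in L} |f(\lambda)| < \infty$.

The group $\Gamma(N)$ is the kernel of $\SL_2(\Z) \to \SL_2(\Z/N\Z)$. For $\sigma = \sabcd{a}{b}{c}{d} \in \SL_2(\Z)$ and $f \colon \h \to \C$, put $(f|_k\sigma)(\tau) = (c\tau+d)^{-k} f\bigl(\frac{a\tau+b}{c\tau+d}\bigr)$. The space $M_k(\Gamma(N))$ consists of the holomorphic functions $f$ such that $f|_k\sigma = f$ for all $\sigma \in \Gamma(N)$, and $f|_k\sigma$ stays bounded as $\im(\tau) \to \infty$ for all $\sigma \in \SL_2(\Z)$.

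\section{A summation process on lattices} \label{sec:summation}

Let $L$ be a free abelian group of finite rank. For $\omega \in L$, let $T_\omega$ be the translation operator on functions $f \colon L \to \C$, given by $(T_\omega f)(\lambda) = f(\lambda+\omega)$. An \emph{average} on $L$ is a finite linear combination
\begin{equation*}
A = \sum_\omega c_\omega T_\omega \qquad \text{with } c_\omega \in \C \text{ and } \sum_\omega c_\omega = 1.
\end{equation*}
Averages commute, and a product of averages is an average. An average maps $\ell^1(L)$ to itself and preserves the sum of each function in $\ell^1(L)$.

We call $f \colon L \to \C$ \emph{summable} if $Af \in \ell^1(L)$ for some average $A$, and we then put
\begin{equation*}
S(f) = \sum_{\lambda \in L} (Af)(\lambda).
\end{equation*}
The choice of $A$ does not matter: if $B$ is another average with $Bf \in \ell^1(L)$, then $\sum Af = \sum BAf = \sum ABf = \sum Bf$.

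\begin{lem} \label{lem S}
Let $L$ and $L'$ be free abelian groups of finite rank.
\begin{enumerate}
\item[(a)] The summable functions on $L$ form a vector space, on which $S$ is linear.
\item[(b)] If $f$ and $g$ are summable on $L$ and $L'$ respectively, then $(\lambda,\mu) \mapsto f(\lambda)g(\mu)$ is summable on $L \times L'$, with sum $S(f)S(g)$.
\item[(c)] Let $\iota \colon L \to L'$ be an injective homomorphism, and let $f \colon L' \to \C$ vanish outside $\iota(L)$. If $f \circ \iota$ is summable, then so is $f$, and $S(f) = S(f \circ \iota)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $A,B$ are averages with $Af, Bg \in \ell^1(L)$, then the single average $AB$ sends every linear combination of $f$ and $g$ into $\ell^1(L)$.

(b) Choose averages with $Af \in \ell^1(L)$ and $Bg \in \ell^1(L')$. Applying $A$ in the first variable and $B$ in the second is an average on $L \times L'$. It sends $f(\lambda)g(\mu)$ to $(Af)(\lambda)\,(Bg)(\mu)$, whose sum converges absolutely to $S(f)S(g)$.

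(c) Choose an average $A = \sum c_\omega T_\omega$ with $A(f \circ \iota) \in \ell^1(L)$, and put $A' = \sum c_\omega T_{\iota(\omega)}$. Then $A'f$ vanishes outside $\iota(L)$, and $(A'f) \circ \iota = A(f \circ \iota)$.
\end{proof}

\section{Eisenstein series with non-zero parameters} \label{sec:eisenstein}

The next lemma says that $S$ computes the value at $s=0$ of the series \eqref{def K}.

\begin{lem} \label{lem E}
Let $k \geqslant 1$, and let $z \in \C/\Lambda$ be non-zero. Then $\chi_z r_k$ is summable on $\Lambda$, and
\begin{equation*}
S(\chi_z r_k) = (-2\pi i)^k E^{(k)}_z(\tau).
\end{equation*}
\end{lem}

\begin{proof}
Choose $\omega \in \{1,\tau\}$ such that $\zeta = \chi_z(-\omega)$ is different from $1$, and consider the average
\begin{equation*}
A = \Bigl(\frac{1-\zeta T_\omega}{1-\zeta}\Bigr)^2.
\end{equation*}
Put $g_s(\lambda) = \lambda^{-k}|\lambda|^{-2s}$ for $\lambda \in \C^\times$, and $g_s(0)=0$. For $\re(s) > 1-\frac{k}{2}$, the function $\chi_z g_s$ lies in $\ell^1(\Lambda)$, so it has the same sum as $A(\chi_z g_s)$. This reads
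\begin{equation} \label{eq by parts}
\mathcal{K}^{(k)}_z(\tau,s) = \sum_{\lambda \in \Lambda} \frac{\chi_z(\lambda)}{(1-\zeta)^2} \bigl( g_s(\lambda) - 2g_s(\lambda+\omega) + g_s(\lambda+2\omega) \bigr).
\end{equation}
Each term on the right is an entire function of $s$. When the segment $[\lambda,\lambda+2\omega]$ avoids $0$, the second difference in \eqref{eq by parts} equals
\begin{equation} \label{eq second difference}
\int_0^1 \!\! \int_0^1 (D_\omega^2 g_s)\bigl(\lambda+(t+t')\omega\bigr) \, dt \, dt',
\end{equation}
where $D_\omega$ is the derivative along the vector $\omega$. The function $D_\omega^2 g_s(\lambda)$ is continuous in $(\lambda,s) \in \C^\times \times \C$ and positively homogeneous of degree $-k-2-2s$ in $\lambda$. Hence \eqref{eq second difference} is $O(|\lambda|^{-k-2-2\re(s)})$ as $|\lambda| \to \infty$, locally uniformly in $s$.

The series in \eqref{eq by parts} therefore converges absolutely and locally uniformly for $\re(s) > -\frac{k}{2}$, and gives the analytic continuation of $\mathcal{K}^{(k)}_z(\tau,s)$ to this half-plane. At $s=0$, we find that $A(\chi_z g_0)$ lies in $\ell^1(\Lambda)$ and has sum $\mathcal{K}^{(k)}_z(\tau,0)$. Since $r_k = -(k-1)!\,g_0$, the lemma follows from \eqref{def E}.
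\end{proof}

The following fact is classical. It plays no part in the proof of \eqref{eq thm 1}, and serves only to show that the terms of \eqref{eq thm 2} are modular forms. We include it because it also follows from \eqref{eq by parts}.

\begin{lem} \label{lem modular}
If $k \geqslant 1$ and $\bolda \in (\Z/N\Z)^2$ is non-zero, then $E^{(k;N)}_\bolda \in M_k(\Gamma(N))$.
\end{lem}

\begin{proof}
The determinant $mx_2-nx_1$ is unchanged when the rows $(m,n)$ and $(x_1,x_2)$ are both multiplied by $\sigma \in \SL_2(\Z)$. Reindexing \eqref{def K} by $(m,n)\sigma$ and continuing to $s=0$, we get $E^{(k;N)}_\bolda|_k\sigma = E^{(k;N)}_{\bolda\sigma}$. It remains to show, for each $\bolda \neq 0$, that $E^{(k;N)}_\bolda$ is holomorphic and is bounded as $\im(\tau) \to \infty$.

Take $s=0$, $z = (a_1\tau+a_2)/N$ and $\lambda = m\tau+n$ in \eqref{eq by parts}. The numbers $\zeta$ and $\chi_z(\lambda)$ do not depend on $\tau$, so every term is holomorphic in $\tau$. On a region $|\re(\tau)| \leqslant C$, $\im(\tau) \geqslant 1/C$, we have $|y_1\tau+y_2| \gg |y_1|+|y_2|$ for real $y_1,y_2$. Using \eqref{eq second difference} when $|m|+|n| \geqslant 3$, we see that the term of index $(m,n)$ is $O\bigl(|\tau|^2(1+|m|+|n|)^{-k-2}\bigr)$ there. Thus $E^{(k;N)}_\bolda$ is holomorphic on $\h$, and is $O(|\tau|^2)$ on each such region. Having period $N$, it is a holomorphic function of $q = e^{2\pi i\tau/N}$ on the punctured unit disc, of size $O(\log^2|q|)$ near $0$. The singularity at $q=0$ is therefore removable.
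\end{proof}

\section{A three-term relation for rational functions} \label{sec:rational}

We use the notations of Theorem~\ref{main thm}. For $F \in V_{k-2}$ and $\lambda,\mu \in \C$, define $F\langle\lambda,\mu\rangle$ by linearity from
\begin{equation*}
X^iY^j\langle\lambda,\mu\rangle = r_{i+1}(\lambda)\,r_{j+1}(\mu).
\end{equation*}
This symbol vanishes when $\lambda\mu=0$. For $\lambda\mu \neq 0$, we have
\begin{equation} \label{eq symbol}
F\langle\lambda,\mu\rangle = F(-\partial_\lambda,-\partial_\mu)\frac{1}{\lambda\mu}, \qquad F\langle\lambda,\lambda\rangle = -r_k(\lambda)\int_0^1 F(t,1-t)\,dt.
\end{equation}
Both formulas are checked on monomials, the second by means of the beta integral $\int_0^1 t^i(1-t)^j\,dt = i!\,j!/(i+j+1)!$.

\begin{lem} \label{lem rational}
For all $\lambda,\mu \in \C$, we have
\begin{equation} \label{eq rational}
\begin{split}
& P\langle\lambda,\mu\rangle + Q\langle\mu-\lambda,-\lambda\rangle + R\langle-\mu,\lambda-\mu\rangle \\
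& \qquad = \alpha\,\delta(\mu)\,r_k(\lambda) + \beta\,\delta(\lambda)\,r_k(\mu) + \gamma\,\delta(\lambda-\mu)\,r_k(-\lambda).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\lambda$, $\mu$ and $\lambda-\mu$ are non-zero, and apply $P(-\partial_\lambda,-\partial_\mu)$ to \eqref{eq partial fractions}. By the chain rule, the pair $(\partial_\lambda,\partial_\mu)$ becomes $(-\partial_x-\partial_y,\partial_x)$ in the coordinates $(x,y) = (\mu-\lambda,-\lambda)$, and $(\partial_y,-\partial_x-\partial_y)$ in the coordinates $(x,y) = (-\mu,\lambda-\mu)$. Since $Q = P(-X-Y,X)$ and $R = P(Y,-X-Y)$, the first formula of \eqref{eq symbol} shows that the left-hand side of \eqref{eq rational} is zero, as required.

If exactly one of $\lambda$, $\mu$, $\lambda-\mu$ is zero, then only one term survives on each side. The second formula of \eqref{eq symbol}, together with $r_k(-\lambda) = (-1)^{k_1+k_2}r_k(\lambda)$, gives
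\begin{align*}
\mu=0: && Q\langle-\lambda,-\lambda\rangle &= -r_k(-\lambda)\int_0^1 (-1)^{k_1}t^{k_2}\,dt = \alpha\,r_k(\lambda), \\
\lambda=0: && R\langle-\mu,-\mu\rangle &= -r_k(-\mu)\int_0^1 (1-t)^{k_1}(-1)^{k_2}\,dt = \beta\,r_k(\mu), \\
\lambda=\mu: && P\langle\lambda,\lambda\rangle &= -r_k(\lambda)\int_0^1 t^{k_1}(1-t)^{k_2}\,dt = \gamma\,r_k(-\lambda).
\end{align*}
In the remaining case $\lambda=\mu=0$, every term is zero.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

Because $u+v+w=0$, we have for all $(\lambda,\mu) \in \Lambda^2$
\begin{equation} \label{eq characters}
\chi_u(\lambda)\chi_v(\mu) = \chi_v(\mu-\lambda)\chi_w(-\lambda) = \chi_w(-\mu)\chi_u(\lambda-\mu).
\end{equation}
Multiply \eqref{eq rational} by this character. The result is a linear relation between six functions on $\Lambda^2$. We check that each of them is summable and compute its sum.

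Let $F \in V_{k-2}$, and let $z,z' \in \C/\Lambda$ be non-zero. By Lemma~\ref{lem E} and Lemma~\ref{lem S}(a),\,(b), the function
\begin{equation*}
(x,y) \longmapsto \chi_z(x)\chi_{z'}(y)\,F\langle x,y\rangle
\end{equation*}
is summable on $\Lambda^2$, with sum $(-2\pi i)^k F[z,z']_\tau$. By \eqref{eq characters}, the three functions on the left-hand side are of this form, with $(x,y)$ equal to $(\lambda,\mu)$, $(\mu-\lambda,-\lambda)$ and $(-\mu,\lambda-\mu)$ respectively. These substitutions are automorphisms of $\Lambda^2$. By Lemma~\ref{lem S}(c), the three functions are summable, and their sums are $(-2\pi i)^k$ times
\begin{equation*}
P[u,v]_\tau, \qquad Q[v,w]_\tau, \qquad R[w,u]_\tau.
\end{equation*}

The three functions on the right-hand side are supported on the images of the embeddings $\Lambda \to \Lambda^2$ that send $\nu$ to $(\nu,0)$, $(0,\nu)$ and $(-\nu,-\nu)$ respectively. Their pullbacks to $\Lambda$ are $\alpha\chi_u r_k$, $\beta\chi_v r_k$ and $\gamma\chi_w r_k$. By Lemma~\ref{lem E} and Lemma~\ref{lem S}(c), they are summable, and their sums are $(-2\pi i)^k$ times
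\begin{equation*}
\alpha E^{(k)}_u(\tau), \qquad \beta E^{(k)}_v(\tau), \qquad \gamma E^{(k)}_w(\tau).
\end{equation*}
The linearity of $S$ now gives \eqref{eq thm 1}.

Taking for $u,v,w$ the $N$-torsion points attached to $\bolda,\boldb,\boldc$ yields \eqref{eq thm 2}, all of whose terms lie in $M_k(\Gamma(N))$ by Lemma~\ref{lem modular}. \qed

\section{Some open questions}

The hypothesis $u,v,w \neq 0$ enters the proof of \eqref{eq thm 1} only through Lemma~\ref{lem E}, and it cannot be dropped from that lemma. Indeed, every average of $r_k$ is asymptotic to $r_k$ at infinity, so $r_1$ and $r_2$ are not summable on $\Lambda$. Brunault \cite[Section~6]{Bru24} asks for an analogue of Theorem~\ref{main thm} with vanishing parameters. Can one be obtained termwise, by extending $S$ to a larger space of functions and computing how far Lemma~\ref{lem S} then fails?

For the same reason, our process does not sum the shifted series of weights $1$ and $2$. This is consistent with the failure of the formal argument in \cite{Khu16}, and one may ask whether such an extension of $S$ would also produce the Eisenstein series which that argument misses.

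\begin{thebibliography}{BMMS15}

\bibitem[BK10]{BK10} K.~Bannai and S.~Kobayashi, \emph{Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers}, Duke Math. J. \textbf{153} (2010), 229--295.

\bibitem[BG03]{BG03} L.~A.~Borisov and P.~E.~Gunnells, \emph{Toric modular forms of higher weight}, J. Reine Angew. Math. \textbf{560} (2003), 43--64.

\bibitem[Bra26]{Bra26} R.~Branchereau, \emph{Theta correspondence and the Borisov--Gunnells relations}, arXiv:2602.01473.

\bibitem[BMMS15]{BMMS15} J.~Broedel, C.~R.~Mafra, N.~Matthes and O.~Schlotterer, \emph{Elliptic multiple zeta values and one-loop superstring amplitudes}, J. High Energy Phys. (2015), no.~7, 112; arXiv:1412.5535.

\bibitem[Bru24]{Bru24} F.~Brunault, \emph{On the Borisov--Gunnells relations for products of Eisenstein series}, arXiv preprint, April 2024.

\bibitem[BZ23]{BZ23} F.~Brunault and W.~Zudilin, \emph{Modular regulators and multiple Eisenstein values}, arXiv:2303.15554.

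\bibitem[DM21]{DM21} R.~Dawson and G.~Molnar, \emph{Telescopic, multiplicative, and rational extensions of summations}, arXiv:2105.04592.

\bibitem[DG16]{DG16} E.~D'Hoker and M.~B.~Green, \emph{Identities between modular graph forms}, arXiv:1603.00839.

\bibitem[Ger20]{Ger20} J.~E.~Gerken, \emph{Basis decompositions and a Mathematica package for modular graph forms}, arXiv:2007.05476.

\bibitem[Khu16]{Khu16} K.~Khuri-Makdisi, \emph{Fake proofs for identities involving products of Eisenstein series}, arXiv:1612.08434.

\bibitem[KR17]{KR17} K.~Khuri-Makdisi and W.~Raji, \emph{Periods of modular forms and identities between Eisenstein series}, Math. Ann. \textbf{367} (2017), 165--183.

\bibitem[Pa\c{s}06]{Pas06} V.~Pa\c{s}ol, \emph{A modular symbol with values in cusp forms}, arXiv preprint, 2006.

\bibitem[Scz93]{Scz93} R.~Sczech, \emph{Eisenstein group cocycles for $\mathrm{GL}_n$ and values of $L$-functions}, Invent. Math. \textbf{113} (1993), 581--616.

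\bibitem[SZ26]{SZ26} Z.~Sheng and J.~Zhou, \emph{On the cohomology classes of certain Eisenstein--Kronecker forms}, arXiv:2610.13581.

\bibitem[Wei76]{Wei76} A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem[Zha20]{Zha20} H.~Zhang, \emph{Elliptic cocycle for $\mathrm{GL}_N(\Z)$ and Hecke operators}, Ph.D. thesis, Sorbonne Universit\'e, 2020.

\end{thebibliography}

\end{document}
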